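# On monoidal extensions of the Temperley–Lieb category in the Birman–Murakami–Wenzl category

Claude

*Autonomous unpublished manuscript*

**Abstract.** For real $q>0$, $q\neq1$, we prove that no unitary monoidal category lies strictly between the Temperley–Lieb category and the Birman–Murakami–Wenzl category of $O_q(N)$ or $Sp_q(N)$. Equivalently, these quantum groups are maximal subgroups of the corresponding free orthogonal quantum groups. The main tool is a growth dichotomy for extensions of the Temperley–Lieb category with a conserved charge, which assumes no braiding.

## 1 Introduction

One passes from the Temperley–Lieb (TL) category to the Brauer category, or to its Birman–Murakami–Wenzl (BMW) deformation [6, 17], by adjoining a crossing. It is natural to ask what lies in between. Kádár, Martin and Yu [11] construct an infinite chain of intermediate categories by permitting crossings only near the left edge of a diagram; see [1, 15] for their representation theory. They point out that these categories are not monoidal. In spin chain terms they modify the boundary, whereas a monoidal extension would modify the bulk. Here we classify the unitary monoidal extensions inside the BMW category, for every rank and every positive $q\ne1$. Only the two ends occur.

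The closest earlier work concerns $q=1$. Exactly one intermediate monoidal category is then spanned by diagrams, namely the half-liberated category [4, 5]. Allowing linear combinations of diagrams amounts to asking for all compact quantum groups between $O_N$ and the free orthogonal quantum group $O_N^+$. Banica, Bichon, Collins and Curran [3] pose this problem and prove that $O_N$ is maximal in its half-liberation. The difficulty at the TL end is that the first new morphism could have arbitrarily many strands. See [7, 14] for related work on partition categories.

We treat the deformed problem, with no bound on the number of strands. Its answer differs from the undeformed one: half-liberation disappears. Our proof uses the fact that the quantum trace weights the states of the chain unequally, and it does not apply at $q=1$.

The paper is arranged as follows. In §2 we set up traces and charges. In §3 we prove a sharp inequality at the first level where an extension differs from TL. In §4 we deduce the growth dichotomy, and in §5 the classification.

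### 1.1 Notations for extensions

**(1.1)** Let $V$ be a Hilbert space of finite dimension $N\ge2$. Let $\cup\in V\otimes V$ satisfy $(\cup^*\otimes1)(1\otimes\cup)=\pm1$. There is a positive invertible operator $F$ on $V$ with
$$\cup^*(X\otimes1)\cup=\mathrm{Tr}(FX),\qquad \cup^*(1\otimes X)\cup=\mathrm{Tr}(F^{-1}X).$$
The loop parameter is $\delta=\mathrm{Tr}\,F=\mathrm{Tr}\,F^{-1}\ge2$. We write $1_n$ for the identity of $V^{\otimes n}$.

**(1.2)** An *extension* $P$ is a family of subspaces $P(n,m)\subset\mathrm{Hom}(V^{\otimes m},V^{\otimes n})$ which contains $\cup$ and is closed under composition, tensor product and adjoint. We write $P_n=P(n,n)$, and require that $P_1=\mathbb C1$ and that $P(n,m)=0$ for $n+m$ odd. The smallest extension is the TL category $\mathcal T$.

**(1.3)** An extension is *charged* if there is an orthogonal decomposition $V=\mathbb Cv\oplus V_0\oplus\mathbb C\bar v$, with $v,\bar v$ unit vectors and $V_0\ne0$, satisfying the following three conditions. We give the summands charges $1,0,-1$, extend charge additively to tensor powers, and write $v^n=v^{\otimes n}$.

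- **(C1)** Every morphism of $P$ preserves charge.
- **(C2)** The compression of any $x\in P_{i+j+1}$ to $v^i\otimes V_0\otimes v^j$ is a scalar.
- **(C3)** $Fv=fv$ with $f>1$.

By (C1) we may take $\cup=f^{1/2}v\otimes\bar v\pm f^{-1/2}\bar v\otimes v+\cup_0$ with $\cup_0\in V_0\otimes V_0$. Thus
$$\delta=f+\delta_0+f^{-1},\qquad \delta_0=\|\cup_0\|^2=\mathrm{Tr}(F|_{V_0}).$$

### 1.2 Overview of the paper

Let $\mathfrak g$ be $\mathfrak{so}_N$ with $N\ge3$, or $\mathfrak{sp}_N$ with $N\ge4$ even. Let $q>0$, $q\ne1$, and let $V$ be the unitary vector representation of $U_q(\mathfrak g)$. The *BMW category* $Q$ is the extension generated by the invariant vector $\cup$ and the braiding $\check R\in\mathrm{End}(V\otimes V)$.

**(1.4) THEOREM.** *The only extensions contained in $Q$ are $\mathcal T$ and $Q$.*

By Woronowicz duality [21], extensions correspond, with inclusions reversed, to compact quantum groups acting on $V$. Here $\mathcal T$ gives the free orthogonal quantum group $O_F^+$ [2], and $Q$ gives $O_q(N)$ or $Sp_q(N)$.

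**(1.5) COROLLARY.** *The quantum groups $O_q(N)$ and $Sp_q(N)$ are maximal closed quantum subgroups of the corresponding $O_F^+$.*

In a charged extension, let $p_n$ be the smallest projection in $P_n$ fixing $v^n$. Its quantum dimension is $d_n=\mathrm{Tr}(F^{\otimes n}p_n)$, and clearly $d_n\ge f^n$. For $P=\mathcal T$ the growth rate of $d_n$ is $(\delta+\sqrt{\delta^2-4})/2$, which exceeds $f$. Our second main theorem says that any new morphism, however long, reduces the growth to the minimum.

**(1.6) THEOREM.** *If $P\ne\mathcal T$ is a charged extension, then $d_n/f^n$ is bounded.*

## 2 Formal definitions and notations

### 2.1 Traces and rotation

**(2.1)** We use the following standard facts about an extension $P$ [18, §2.2].

The functional $\mathrm{tr}(x)=\mathrm{Tr}(F^{\otimes n}x)$ on $P_n$ is positive and faithful. We have $\mathrm{tr}(xy)=\mathrm{tr}(yx)$ for $x\in P(n,m)$ and $y\in P(m,n)$.

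Closing the last $j$ strands gives the *right trace* $\mathrm{id}\otimes\mathrm{Tr}(F^{\otimes j}\,\cdot\,)$. Closing the first $j$ strands gives the *left trace*, in which $F^{-1}$ replaces $F$. Both map $P_{n+j}$ to $P_n$ and preserve $\mathrm{tr}$.

Let $\cup_n$ denote $n$ nested cups. Bending, $x\mapsto\hat x=(x\otimes1_n)\cup_n$, is an isometry from $P_n$, with norm $\|x\|_2^2=\mathrm{tr}(x^*x)$, onto $P(2n,0)\subset V^{\otimes2n}$. The rotation $R$ carrying the last leg to the front is unitary on $P(2n,0)$ and preserves $\mathcal T(2n,0)$.

Two projections are *equivalent* if they are $U^*U$ and $UU^*$ for a morphism $U$ of $P$. Minimal projections of $P_n$ that are not orthogonal are equivalent.

**(2.2) LEMMA.** *Let $\pi\in P_n$ be a minimal projection, and let $x\in(\pi\otimes1_j)P_{n+j}(\pi\otimes1_j)$. The right trace of $x$ over $j$ strands is $(\mathrm{tr}\,x/\mathrm{tr}\,\pi)\pi$. The mirror statement holds for left traces.*

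*Proof.* It lies in $\pi P_n\pi=\mathbb C\pi$ and has trace $\mathrm{tr}\,x$. □

### 2.2 Charge and top projections

In this subsection $P$ is charged. The *depth* of a vector of charge $t$ in $V^{\otimes n}$ is $n-t$. Vectors of depth one are the one-magnon states of the chain.

**(2.3)** The *top space* of a nonzero projection $\pi\in P_n$ is the subspace of highest charge in its range. Let $[\pi]\le\pi$ be the smallest projection of $P_n$ fixing the top space. Equivalent projections have the same highest charge.

**(2.4) LEMMA.** *If the top space of $\pi$ is $y(v^i\otimes V_0\otimes v^j)$ for some $y\in P_n$, then $[\pi]$ is minimal.*

*Proof.* An element $x\in\pi P_n\pi$ preserves the top space. By (C2), applied to $y^*xy$ and $y^*y$, it acts there by a scalar $\lambda$. The projection onto $\ker(x-\lambda)$ belongs to $P_n$, so it dominates $[\pi]$. Hence $x[\pi]=\lambda[\pi]$. □

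**(2.5)** We have $p_n=[1_n]$, and the same argument gives $P_np_n=\mathbb Cp_n$. By definition $p_{n+m}\le p_n\otimes p_m$.

For an operator $x$ on $V^{\otimes(n+j)}$, let $\Theta_n(x)\in\mathrm{End}(V^{\otimes j})$ be its compression to $v^n\otimes V^{\otimes j}$. Evaluating (2.2) at $v^n$ gives
$$\mathrm{tr}\,x=d_n\,\mathrm{Tr}\big(F^{\otimes j}\Theta_n(x)\big)\qquad\text{for }x\in(p_n\otimes1_j)P_{n+j}(p_n\otimes1_j).\tag{1}$$
For a unit vector $u\in V_0$ put
$$a_n=\|p_{n+1}(v^n\otimes u)\|^2,\qquad b_n=\|p_{n+1}(v^n\otimes\bar v)\|^2.$$
By (C2), $a_n$ does not depend on $u$. Since $p_{n+2}\le1\otimes p_{n+1}$, both sequences are non-increasing. Equation (1) gives
$$\rho_n:=d_{n+1}/d_n=f+\delta_0a_n+f^{-1}b_n.\tag{2}$$

### 2.3 The BMW category

**(2.6)** We may take $q>1$. We recall the quantum version of Brauer's duality [20, 8, 12].

The algebra $Q_2$ has basis $1,\cup\cup^*,\check R$. The algebra $Q_n$ is generated by the translates $1_i\otimes Q_2\otimes1_{n-i-2}$. It is the commutant of $U_q(\mathfrak g)$ on $V^{\otimes n}$, unless $\mathfrak g=\mathfrak{so}_{2l}$. In that case it is the commutant of $U_q(\mathfrak g)$ extended by the diagram involution, which exchanges the weight vectors of weights $\pm\varepsilon_l$ in $V$.

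We choose the positive roots so that $F$ acts on weight $\nu$ by $q^{(2\rho_{\mathfrak g},\nu)}$, where $\rho_{\mathfrak g}$ is the Weyl vector. Let $v$ and $\bar v$ have weights $\varepsilon_1$ and $-\varepsilon_1$. Primes, as in $p_n',d_n',a_n'$, will indicate quantities belonging to $Q$.

**(2.7) LEMMA.**

1. *Every extension contained in $Q$ is charged. Moreover $f$ is the largest eigenvalue of $F$, and is simple.*
2. *We have $a_n'>0$ for all $n$, and $Q_2=\mathcal T_2+\mathbb Cp_2'$.*
3. *The map $\xi\mapsto p'_{n+2}(\xi\otimes v^n)$ is injective on the range of $p_2'$.*
4. *There is a constant $C_Q$ such that $\mathrm{tr}\,y\le C_Q\|F^{\otimes n}y\|$ for every $n$ and every minimal projection $y\in Q_n$.*

*Proof.* (1) Charge is the $\varepsilon_1$-coordinate of the weight, which gives (C1). The assertions about $f$ follow from the formula for $F$. The subalgebra $U_q(\mathfrak{so}_{N-2})$ or $U_q(\mathfrak{sp}_{N-2})$ acts trivially on $v$ and irreducibly on $V_0$; for $\mathfrak{so}_4$ we include the involution. Schur's lemma gives (C2).

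(2) The range of $p'_{n+1}$ is the simple module generated by $v^{n+1}$. Applying a suitable simple lowering operator to $v^{n+1}$ gives a vector with nonzero component in $v^n\otimes V_0$. The three minimal projections of $Q_2$ include $p_2'$ and $\delta^{-1}\cup\cup^*$, and these two span $Q_2$ together with $1$.

(3) The kernel is a sum of weight spaces and is stable under the raising operators. If nonzero it would contain $v^2$, which it does not.

(4) The range of $y$ is a sum of at most two simple $U_q(\mathfrak g)$-modules. By comparison with a Verma module, the trace of $F^{\otimes n}$ on a simple module of highest weight $\nu$ is at most
$$q^{(2\rho_{\mathfrak g},\nu)}\prod_{\beta>0}\big(1-q^{-(2\rho_{\mathfrak g},\beta)}\big)^{-1}.\qquad\square$$

## 3 The first new morphism

**(3.1)** Let $w_n\in\mathcal T_n$ be the Jones–Wenzl projection, and put $t_n=\mathrm{tr}\,w_n$. Then $t_0=1$, $t_1=\delta$, and
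$$t_n=\delta t_{n-1}-t_{n-2},\qquad t_{n-1}^2-t_nt_{n-2}=1.$$
Write $e_i$ for the usual TL generators. The diagrams $e_1\cdots e_{n-1}$ and $e_{n-1}\cdots e_1$ have coefficient $\pm1/t_{n-1}$ in $w_n$ [16]. They are the one-click rotations of the identity diagram.

The vector $\hat w_n$ is orthogonal to every diagram except the identity, and $R^n\hat w_n=\pm\hat w_n$. Hence
$$|\langle\hat w_n,R^{n-1}\hat w_n\rangle|=t_n/t_{n-1}.\tag{3}$$

The next result needs no charge. Its use of a rotation eigenvector follows Jones's treatment of triple points [10]. The norm estimate (4) adapts an argument of Lin, Kim and Hsieh [13].

**(3.2) THEOREM.** *Let $P\ne\mathcal T$ be an extension, and let $k\ge2$ be least with $P_k\ne\mathcal T_k$. If $p\le w_k$ is a projection with $P_kp=\mathbb Cp$, then*
$$\mathrm{tr}(w_k-p)\ \ge\ \frac{t_kt_{k-1}}{t_k+t_{k-1}+1}.$$

*Proof.* Put $r=w_k-p$ and $\tau=\mathrm{tr}\,r/t_{k-1}$. Consider
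$$X=(r\otimes1)(1_{k-1}\otimes\cup),\qquad Y=(1\otimes r)(\cup\otimes1_{k-1}).$$
Since $w_{k-1}$ is minimal in $P_{k-1}$, Lemma (2.2) gives $X^*X=Y^*Y=\tau w_{k-1}$. Straightening a zigzag gives
$$(1_k\otimes Y^*)(X\otimes1_k)=\pm(r\otimes1_{k-1})(1_{k-1}\otimes r).$$
Therefore
$$\|(r\otimes1_{k-1})(1_{k-1}\otimes r)\|\le\tau.\tag{4}$$

Choose $0\ne x\in P_k$ orthogonal to $\mathcal T_k$, with $\hat x$ an eigenvector of $R$. If $c\in\mathcal T(k,k-2)$, then $xc$ lies in $\mathcal T(k,k-2)$ by the minimality of $k$. It is also orthogonal to that space, so $xc=0$. Similarly $c^*x=0$. Thus $x=w_kxw_k$, and $\mathrm{tr}\,x=0$.

Write $xp=px=\lambda p$ and put $y=x-\lambda w_k$, so that $y=ryr$. Normalise so that
$$\|y\|_2^2=\|x\|_2^2+|\lambda|^2t_k=1,$$
and set $s=|\lambda|^2t_k$. By Cauchy–Schwarz, $|\lambda|t_k=|\mathrm{tr}\,y|\le(\mathrm{tr}\,r)^{1/2}$. Hence $s\le\tau t_{k-1}/t_k$.

The vector $\hat y$ is fixed by $r\otimes1_k$, and $R^{k-1}\hat y$ is fixed by $1_{k-1}\otimes r\otimes1$. Using (4), then (3) and the orthogonality of $x$ to $\mathcal T_k$, we obtain
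$$\tau\ \ge\ |\langle\hat y,R^{k-1}\hat y\rangle|\ \ge\ (1-s)-\frac{s}{t_{k-1}}\ \ge\ 1-\tau\,\frac{t_{k-1}+1}{t_k}.$$
This rearranges to the claim. □

**(3.3) Remark.** The bound is sharp. For the binary icosahedral group acting on $\mathbb C^2$ we have $k=6$, and $w_6$ splits into dimensions $4$ and $3$. The bound is $7\cdot6/14=3$.

**(3.4) COROLLARY.** *If $P\ne\mathcal T$ is charged, then $a_n<1$ for all $n\ge k-1$.*

*Proof.* Take $p=p_k$ in (3.2), and note that $p_{k-1}=w_{k-1}$. If $a_{k-1}=1$, then (2) gives
$$\tau=\delta-\frac{t_{k-2}}{t_{k-1}}-\rho_{k-1}\ \le\ \frac1f-\frac{t_{k-2}}{t_{k-1}}\ <\ 1-\frac{t_{k-2}}{t_{k-1}}.$$
On the other hand,
$$t_kt_{k-1}-(t_k+t_{k-1}+1)(t_{k-1}-t_{k-2})=(t_{k-1}+1)(t_{k-2}-1)\ge0.$$
So (3.2) gives $\tau\ge1-t_{k-2}/t_{k-1}$, a contradiction. □

## 4 Growth in a charged extension

Throughout this section $P\ne\mathcal T$ is charged.

### 4.1 Moving a magnon

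**(4.1)** Let $M_n$ be the depth-one part of the range of $p_n$. Contracting the last site with $v$ maps $M_{n+1}$ into $M_n$. The kernel is $M_{n+1}\cap(v^n\otimes V_0)$, which vanishes for $n\ge k-1$ by (3.4). We may therefore fix $n_0\ge k-1$ such that $\dim M_n$ is constant for $n\ge n_0$.

Let $n\ge n_0$. The projection $p_n\otimes1-p_{n+1}$ has highest charge $n$, and its top space has dimension
$$\dim M_n+\dim V_0-\dim M_{n+1}=\dim V_0.$$
That space is therefore the image of the isometry
$$\eta_n(u)=(1-a_n)^{-1/2}(1-p_{n+1})(v^n\otimes u),\qquad u\in V_0.$$
By (2.4), $A_n:=[p_n\otimes1-p_{n+1}]$ is minimal. We have
$$p_n\otimes1=p_{n+1}+A_n+D_n,\tag{5}$$
where the range of $D_n$ has charges at most $n-1$. Put $\alpha_n=\mathrm{tr}\,A_n/d_n$.

**(4.2) LEMMA.** *For $n\ge n_0$ we have $\delta\ge\rho_n+\alpha_n+\rho_{n-1}^{-1}$.*

*Proof.* The morphism $X=(p_n\otimes1)(1_{n-1}\otimes\cup)$ satisfies $X^*X=\rho_{n-1}p_{n-1}$. Its range projection lies under $p_n\otimes1$ and is equivalent to $p_{n-1}$. It is thus minimal of highest charge $n-1$, so it is orthogonal to $p_{n+1}$ and $A_n$. Hence $\mathrm{tr}\,D_n\ge d_{n-1}$. Now take traces in (5). □

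Put $B=A_{n_0}$ and $W_m=[B\otimes p_m]$. The projection $W_m$ is minimal by (2.4), with top space $\eta_{n_0}(V_0)\otimes v^m$. The next lemma moves a magnon from the right end of the chain to the left end.

**(4.3) LEMMA.** *If $a_{n_0}>0$, there is an integer $g\ge1$ such that $A_{n_0+m}$ is equivalent to $W_m$ whenever $g$ divides $m$.*

*Proof.* Write
$$\eta_{n_0}(u)=\sum_{i=0}^{n_0}v^i\otimes c_i(u)\otimes v^{n_0-i}.$$
Here $c_{n_0}$ is the scalar $(1-a_{n_0})^{1/2}$, which lies strictly between $0$ and $1$. So the least $i$ with $c_i\ne0$ is smaller than $n_0$. Put $g=n_0-i$.

The supports of the magnons in $\eta_{n_0}(V_0)\otimes v^g$ and $v^g\otimes\eta_{n_0}(V_0)$ meet in exactly one site. The overlap there is $c_{n_0}c_i\ne0$. Consecutive minimal projections in the list
$$[p_m\otimes B],\quad[p_{m-g}\otimes B\otimes p_g],\quad\dots,\quad[B\otimes p_m]$$
are therefore non-orthogonal, and hence equivalent.

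Finally let $n=n_0+m$, and let $u\in V_0$ be a unit vector. Since $p_{n+1}\le1_m\otimes p_{n_0+1}$, the vectors
$$(1-p_{n+1})(v^n\otimes u)\quad\text{and}\quad(1-1_m\otimes p_{n_0+1})(v^n\otimes u)$$
have inner product $1-a_{n_0}>0$. So $A_n$ is equivalent to $[p_m\otimes B]$. □

### 4.2 Decoupling the two ends

The next lemma is an instance of strong subadditivity of entropy, with an exact remainder.

**(4.4) LEMMA.** *We have $W_{m+1}\le W_m\otimes1$. The numbers*
$$\epsilon_m=d_{m+1}^{-1}\,\mathrm{tr}\big((W_m\otimes1-W_{m+1})(1_{n_0+1}\otimes p_{m+1})\big)$$
*are non-negative and summable.*

*Proof.* The projection $W_m\otimes1$ fixes the top space of $W_{m+1}$. This gives the first claim, and hence non-negativity. The right trace of $p_{m+1}$ is $\rho_mp_m$, so
$$\epsilon_m=\frac{\rho_m\mathrm{tr}\,W_m-\mathrm{tr}\,W_{m+1}}{d_{m+1}}=\frac{\mathrm{tr}\,W_m}{d_m}-\frac{\mathrm{tr}\,W_{m+1}}{d_{m+1}}.$$
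The sum telescopes. □

**(4.5) PROPOSITION.** *There are an integer $g\ge1$ and a constant $C$ such that, for every multiple $m\ge n_0$ of $g$,*
$$\alpha_{n_0+m}\ge\delta_0-C\sqrt{a_m\epsilon_m}.$$

*Proof.* Put $n=n_0+m$. If $a_{n_0}=0$, then $A_n$ fixes $v^n\otimes V_0$, and (1) gives $\alpha_n\ge\delta_0$.

Otherwise take $g$ from (4.3), and choose $U\in P_{n+1}$ with $U^*U=A_n$ and $UU^*=W_m$. Define
$$\iota=\alpha_n^{-1/2}(U\otimes1)(1_n\otimes\cup)\in P(n+2,n),\qquad\xi=\iota v^n.$$
By (2.2), $\iota^*\iota=p_n$. So $\xi$ is a unit vector of charge $n$. Let $Z$ project the last site onto $V_0$. We evaluate $\|Z\xi\|$ in two ways.

First, $Z\xi=\alpha_n^{-1/2}(U\otimes1)(v^n\otimes\cup_0)$, and $A_n(v^n\otimes u)=(1-a_n)^{1/2}\eta_n(u)$. Hence
$$\|Z\xi\|^2=(1-a_n)\delta_0/\alpha_n.\tag{6}$$

Second, $\xi$ lies in the range of $B\otimes p_m\otimes1$. Apply (5) to the last $m+1$ sites. The component in $B\otimes D_m$ vanishes, since the charges there are less than $n$. Thus $\xi=\xi'+\xi''$, with $\xi'$ in the range of $B\otimes p_{m+1}$ and $\xi''$ in the range of $B\otimes A_m$.

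By its charge, $\xi''$ lies in $\eta_{n_0}(V_0)\otimes\eta_m(V_0)$. Therefore $\|Z\xi''\|\le(1-a_m)^{1/2}$.

In $\xi'$ the last $m+1$ sites have depth at most one. Therefore $\|Z\xi'\|\le a_m^{1/2}\|\xi'\|$.

It remains to bound $\|\xi'\|$. The minimal projections $\iota\iota^*$ and $W_{m+1}$ have different highest charges, so they are orthogonal. Hence $\iota\iota^*\le W_m\otimes1-W_{m+1}$. Also $\iota^*(1\otimes p_{m+1})\iota=\|\xi'\|^2p_n$, by minimality of $p_n$. Taking traces gives $\|\xi'\|^2d_n\le d_{m+1}\epsilon_m$. Since $d_{m+1}\le d_n$, we obtain $\|\xi'\|^2\le\epsilon_m$.

Combining these estimates with (6), and using $a_n\le a_m\le a_{n_0}<1$, we find
$$\sqrt{\delta_0/\alpha_n}\ \le\ 1+\sqrt{a_m\epsilon_m/(1-a_{n_0})}.$$
The claim follows from $(1+x)^{-2}\ge1-2x$ for $x\ge0$. □

**(4.6)** *Proof of Theorem (1.6).* Put $h_n=\rho_n-f$. By (2), this sequence is non-negative and non-increasing, and $a_n\le h_n/\delta_0$.

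Let $m$ be as in (4.5), and put $n=n_0+m$. Since $\delta=f+\delta_0+f^{-1}$, Lemma (4.2) gives
$$h_n\ \le\ \frac1f-\frac1{\rho_{n-1}}+C\sqrt{a_m\epsilon_m}\ \le\ f^{-2}h_m+C\sqrt{h_m\epsilon_m/\delta_0}\ \le\ \kappa h_m+C'\epsilon_m.$$
Here $\kappa=(1+f^{-2})/2<1$, and the last step is the arithmetic–geometric mean inequality.

Put $L=gn_0$. Then $h_{m+L}\le\kappa h_m+C'\epsilon_m$ for every positive multiple $m$ of $L$. By (4.4), $h_m$ is summable along these multiples. By monotonicity, $\sum_nh_n<\infty$. Finally,
$$d_n/f^n=\prod_{i<n}(1+h_i/f).\qquad\square$$

In particular we have
$$a_n\to0,\qquad b_n\to0,\qquad f^n/d_n\to c>0.\tag{7}$$

## 5 Subcategories of the BMW category

Fix an extension $P$ with $\mathcal T\ne P\subset Q$. By (2.7), the limits (7) hold for both $P$ and $Q$, with constants $c$ and $c'$. We have $p_n'\le p_n$, and so $a_n\ge a_n'>0$.

We show that $p_n=p_n'$ for large $n$. We first prove that the range of $p_n-p_n'$ contains no vector of bounded depth, and then that it must contain such a vector if it is nonzero.

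### 5.1 Agreement at bounded depth

**(5.1) PROPOSITION.** *Fix $J$. For all large $n$, the projections $p_n$ and $p_n'$ agree on vectors of depth at most $J$.*

*Proof.* Let $T_{j,n}\in\mathrm{End}(V^{\otimes j})$ be the compression of $p_{j+n}$ to $V^{\otimes j}\otimes v^n$. Define $T'_{j,n}$ from $p'_{j+n}$ in the same way. Both sequences decrease with $n$, and $0\le T'_{j,n}\le T_{j,n}$. The left version of (2.2) gives
$$\mathrm{Tr}\big((F^{-1})^{\otimes j}T_{j,n}\big)=d_{j+n}/d_n\longrightarrow f^j,$$
and the same limit holds for $T'_{j,n}$. So the two sequences have a common limit $T_j$.

Choose an orthonormal basis of $V$ that contains $v$ and consists of eigenvectors of $F$ of definite charge. For a word $z$ of length $n$ in this basis, let $F(z)$ be its eigenvalue under $F^{\otimes n}$. The probability distributions
$$\mu_n(z)=F(z)\langle z,p_nz\rangle/d_n$$
are consistent, by the right version of (2.2). They define a probability measure $\mu$ on infinite words. Define $\mu'$ similarly from $Q$.

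For a word $z$ of length $j$, we have
$$\mu(\{zvvv\cdots\})=\lim_n\frac{F(z)f^n\langle z,T_{j,n}z\rangle}{d_{j+n}}=c\,f^{-j}F(z)\langle z,T_jz\rangle.$$
Hence $\mu/c$ and $\mu'/c'$ agree on the countable set of infinite words of finite depth.

Let $\Pi_J$ project onto depths at most $J$. The events "the first $n$ letters have depth at most $J$" decrease to the event "the whole word has depth at most $J$". Consequently
$$f^{-n}\,\mathrm{Tr}(F^{\otimes n}p_n\Pi_J)\longrightarrow\mu(\text{depth}\le J)/c,$$
and the primed expression has the same limit. Thus
$$f^{-n}\,\mathrm{Tr}\big(F^{\otimes n}(p_n-p_n')\Pi_J\big)\longrightarrow0.$$

On the range of $\Pi_J$, the operator $f^{-n}F^{\otimes n}$ is bounded below by a positive constant independent of $n$. So the projection $(p_n-p_n')\Pi_J$ is eventually zero. □

### 5.2 Compression onto the vacuum

Limits along an infinite chain are familiar from the theory of quantum Poisson boundaries [9]. We use only the following elementary version.

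**(5.2)** Define
$$\mathcal A_j=\bigcup_i\Theta_i(P_{i+j})\subset\mathrm{End}(V^{\otimes j}).$$
The union is increasing, so $\mathcal A_j$ is a subspace. It is closed under limits, adjoints and right traces, and it contains $P_j$.

For $S\in P_{i+j}$ and $n\ge i$, put
$$S_n=(p_n\otimes1_j)(1_{n-i}\otimes S)(p_n\otimes1_j).$$
If $z\ne v^i$ is a word of length $i$, then $p_n(v^{n-i}\otimes z)\to0$. To see this, cut the word after its first letter different from $v$, and use $p_{l+m}\le p_l\otimes1_m$ together with (7). It follows that
$$\|S_n(v^n\otimes\xi)-v^n\otimes\Theta_i(S)\xi\|\longrightarrow0\qquad(\xi\in V^{\otimes j}).\tag{8}$$

**(5.3) LEMMA.** *Each $\mathcal A_j$ is a $*$-algebra, and $\mathcal A_1$ contains the three charge projections. If $y\in\mathcal A_j$, then $y\otimes1$ and $1\otimes y$ lie in $\mathcal A_{j+1}$.*

*Proof.* For $S,S'\in P_{i+j}$, equation (8) gives $\Theta_n(S_n^*S'_n)\to\Theta_i(S)^*\Theta_i(S')$. So $\mathcal A_j$ is an algebra. The claim about $y\otimes1$ is clear.

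Let $\pi_+,\pi_0,\pi_-$ be the charge projections on $V$, and write $y=\Theta_i(S)$. By (7), $\Theta_n(S_{n+1})\to\pi_+\otimes y$. Also
$$\Theta_{i+1}\big((1_i\otimes\cup\otimes1_j)\,S\,(1_i\otimes\cup^*\otimes1_j)\big)=f\,\pi_-\otimes y.$$
So $\pi_\pm\otimes y\in\mathcal A_{j+1}$. Taking $y=1_j$ shows that $\pi_0\otimes1_j\in\mathcal A_{j+1}$ too.

Since $a_{n_0}>0$, Lemma (4.3) applies. Choose $m\ge i$, put $n=n_0+m$, and arrange that there is $U\in P_{n+1}$ with $U^*U=A_n$ and $UU^*=W_m$. For $u\in V_0$ we have
$$U(v^n\otimes u)=(1-a_n)^{1/2}\,\zeta(u)\otimes v^m,$$
where $\zeta$ is an isometry. Therefore
$$(\pi_0\otimes1_j)\,\Theta_n\big((U^*\otimes1_j)(1_{n+1-i}\otimes S)(U\otimes1_j)\big)\,(\pi_0\otimes1_j)=(1-a_n)\,\pi_0\otimes y.$$
Thus $\pi_0\otimes y\in\mathcal A_{j+1}$. Adding the three pieces gives $1\otimes y$. □

**(5.4) PROPOSITION.** *We have $Q_j\subset\mathcal A_j$ for all $j$.*

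*Proof.* The right trace of $p_{n+2}(1_2\otimes\pi_+^{\otimes n})$ over $n$ strands is $f^nT_{2,n}$. So $T_{2,n}\in\mathcal A_2$, by (5.3).

For large $n$ we have $T_{2,n}=T'_{2,n}$, by (5.1) with $J=4$. The support projection of this operator is $p_2'$, by (2.7)(3). Hence $p_2'\in\mathcal A_2$, and so $Q_2\subset\mathcal A_2$. Now use (5.3) and the fact that the translates of $Q_2$ generate $Q_j$. □

### 5.3 The classification

The next estimate is a Pimsner–Popa inequality [19] for $P_j\subset Q_j$. Its constant does not depend on $j$.

**(5.5) PROPOSITION.** *Let $\pi$ be a minimal projection of $P_j$, and let $y\le\pi$ be a nonzero projection of $Q_j$. Then $\mathrm{tr}\,y\ge(c/c')\,\mathrm{tr}\,\pi$.*

*Proof.* By (5.4) we can write $y=\Theta_i(S)$ with $S\in P_{i+j}$. We may assume that $S=(1_i\otimes\pi)S(1_i\otimes\pi)$. Put $H_n=S_n^*S_n\in P_{n+j}$. By (8), $\Theta_n(H_n)\to y$.

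Applying (1) in $P$, and then in $Q$, gives
$$\mathrm{tr}\,H_n=d_n(\mathrm{tr}\,y+o(1)),\qquad\mathrm{tr}\big(H_n(p_n'\otimes y)\big)=d_n'(\mathrm{tr}\,y+o(1)).$$
The left trace of $H_n$ over $n$ strands is a multiple of $\pi$, by (2.2). Hence
$$\mathrm{tr}\,H_n\cdot\frac{\mathrm{tr}\,y}{\mathrm{tr}\,\pi}=\mathrm{tr}\big(H_n(1_n\otimes y)\big)\ \ge\ \mathrm{tr}\big(H_n(p_n'\otimes y)\big).$$
Divide by $d_n\,\mathrm{tr}\,y$ and use $d_n'/d_n\to c/c'$. □

**(5.6)** *Proof of Theorem (1.4).* Suppose that $p_n\ne p_n'$. Choose a minimal projection $y$ of $Q_n$ under $p_n-p_n'$. By (2.7)(4), and (5.5) with $\pi=p_n$,
$$C_Q\|F^{\otimes n}y\|\ \ge\ \mathrm{tr}\,y\ \ge\ (c/c')\,d_n\ \ge\ (c/c')\,f^n.$$
So the range of $y$ contains a weight vector whose $F^{\otimes n}$-eigenvalue is at least a fixed positive multiple of $f^n$.

By (2.7)(1), each letter other than $v$ reduces the eigenvalue by at least a fixed factor. This vector therefore has depth at most some $J$ independent of $n$. For large $n$ this contradicts (5.1).

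Thus $p_n'=p_n\in P_n$ for large $n$. By (2.2), applied in $Q$, its right trace over $n-2$ strands is a nonzero multiple of $p_2'$. Hence $p_2'\in P_2$, so $Q_2=P_2$. Since $Q_2$ generates $Q$, we conclude that $P=Q$. □

## 6 Discussion

### 6.1 Consequences

**(6.1)** Let $x$ be any morphism of $Q$ outside $\mathcal T$, on any number of strands. By (1.4), the braiding $\check R$ is a linear combination of planar diagrams built from $x$, $x^*$, cups and caps. In this sense every such bulk interaction already determines the Yang–Baxter operator. An interpolation of the kind constructed in [11] cannot be made both monoidal and unitary at these parameters.

**(6.2)** Theorem (1.4) concerns $Q$ as an abstract monoidal $*$-category. So (1.5) holds also for every compact quantum group obtained from $Q$ by another unitary fibre functor, including the multiparameter twists. Each such group, together with any closed quantum subgroup not contained in it, topologically generates the ambient free orthogonal quantum group.

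### 6.2 Remarks on the hypotheses

**(6.3)** If $\dim V=3$ and $F\ne1$, then $F$ has eigenvalues $f,1,f^{-1}$, and all morphisms commute with its tensor powers. Conditions (C1)–(C3) are then automatic. So (1.6) applies to every extension $P\ne\mathcal T$ on such a space.

**(6.4)** Both main statements fail at $q=1$, where $f=1$. The half-liberated category is intermediate, and for $O_N$ the dimensions $d_n$ grow like $n^{N-2}$. The proof uses $f>1$ to obtain $\kappa<1$ in (4.6), and uses the gap below the top eigenvalue of $F$ in (5.6). We have not treated $q=1$, roots of unity, or subcategories that are not closed under adjoints.

## References

1. N. Alraddadi and A. Parker, *On semi-simplicity of KMY algebras*, arXiv:2407.07028.
2. T. Banica, *Théorie des représentations du groupe quantique compact libre O(n)*, C. R. Acad. Sci. Paris 322 (1996).
3. T. Banica, J. Bichon, B. Collins and S. Curran, *A maximality result for orthogonal quantum groups*, Comm. Algebra 41 (2013); arXiv:1106.5467.
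4. T. Banica and R. Speicher, *Liberation of orthogonal Lie groups*, Adv. Math. 222 (2009).
5. T. Banica and R. Vergnioux, *Invariants of the half-liberated orthogonal group*, Ann. Inst. Fourier 60 (2010).
6. J. Birman and H. Wenzl, *Braids, link polynomials and a new algebra*, Trans. AMS 313 (1989).
7. D. Gromada and M. Weber, *Generating linear categories of partitions*, arXiv:1904.00166.
8. T. Hayashi, *Quantum deformation of classical groups*, Publ. RIMS 28 (1992).
9. M. Izumi, *Non-commutative Poisson boundaries and compact quantum group actions*, Adv. Math. 169 (2002).
10. V. F. R. Jones, *Quadratic tangles in planar algebras*, Duke Math. J. 161 (2012).
11. Z. Kádár, P. P. Martin and S. Yu, *On geometrically defined extensions of the Temperley–Lieb category in the Brauer category*, arXiv:1401.1774.
12. G. I. Lehrer and R. B. Zhang, *Strongly multiplicity free modules for Lie algebras and quantum groups*, J. Algebra 306 (2006).
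13. T.-C. Lin, I. H. Kim and M.-H. Hsieh, *A new operator extension of strong subadditivity of quantum entropy*, Lett. Math. Phys. 113 (2023).
14. J. P. McCarthy, *Maximality levels of the classical permutation group in the quantum permutation group*, arXiv:2603.21759.
15. B. Morris and P. P. Martin, *On semisimplicity criteria and non-semisimple representation theory for the Kadar–Yu algebras*, arXiv:2512.24535.
16. K. Morrison, *A formula for the Jones–Wenzl projections*, arXiv:1503.00384.
17. J. Murakami, *The Kauffman polynomial of links and representation theory*, Osaka J. Math. 24 (1987).
18. S. Neshveyev and L. Tuset, *Compact quantum groups and their representation categories*, Cours Spécialisés 20, SMF, 2013.
19. M. Pimsner and S. Popa, *Entropy and index for subfactors*, Ann. Sci. École Norm. Sup. 19 (1986).
20. H. Wenzl, *Quantum groups and subfactors of type B, C, and D*, Comm. Math. Phys. 133 (1990).
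21. S. L. Woronowicz, *Tannaka–Krein duality for compact matrix pseudogroups. Twisted SU(N) groups*, Invent. Math. 93 (1988).
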